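# A short proof of the Varvaruca–Weiss theorem on flat stagnation points of axisymmetric gravity flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Varvaruca and Weiss determined the asymptotic velocity field of a steady axisymmetric free surface flow at a flat stagnation point on the axis. Their proof combines a monotonicity formula, a nonlinear frequency formula, Delort's concentration compactness theorem and a classification of homogeneous solutions by Legendre functions. We replace these by Poisson's formula, Green's formula and Harnack's inequality. The argument also shows that the stream function has exactly cubic growth and that the free surface is trapped between a plane and a paraboloid.

## 1. Introduction

### Setting

For $x=(x_1,x_2)$, let $x_1\ge0$ be the distance to the axis and $x_2$ the depth below the stagnation point. Put
$$B_r^+=\{|x|<r,\ x_1>0\},\qquad S_r=\{|x|=r,\ x_1>0\},\qquad Lu=\operatorname{div}\frac{\nabla u}{x_1}.$$
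The spaces $L^2_w$ and $W^{1,2}_w$ are taken with respect to $dx/x_1$. The Stokes stream function $u\ge 0$ solves
$$Lu=0\ \text{ in }\{u>0\},\qquad |\nabla u|^2=x_1^2x_2\ \text{ on }\partial\{u>0\}.$$

Let $\Omega\supset B_1^+$ be a neighbourhood of $0$ in $\{x_1\ge0\}$. A *weak solution* in the sense of [VW14, Definitions 3.1 and 3.6] has the following properties, which are all that we use.

- The function $u\in C(\Omega)\cap W^{1,2}_{w,\rm loc}(\Omega)$ is nonnegative, vanishes on the axis, and is $C^2$ in $\{u>0\}$.
- It is stationary for $\int\big(x_1^{-1}|\nabla u|^2+x_1x_2\chi_{\{u>0\}}\big)\,dx$ under domain variations.
- In $\{x_1>0,\ x_2\neq0\}$, the free boundary is locally a $C^{2,\gamma}$ curve.

As in [VW14], this curve is understood to separate fluid from air. Section 4 shows that this is automatic for a curve issuing from the origin. Finally, set
$$M(r)=r^{-4}\int_{B_r^+}\Big(\frac{|\nabla u|^2}{x_1}+x_1x_2\chi_{\{u>0\}}\Big)dx-\frac52\,r^{-5}\int_{S_r}\frac{u^2}{x_1}\,d\mathcal H^1,$$
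$$P(x)=x_1^2x_2^+,\qquad u_r(x)=r^{-3}u(rx).$$

### The theorem

**Theorem 1** (Varvaruca–Weiss [VW14, Theorem 7.1]). *Let $u$ be a weak solution with $u=0$ in $\{x_2\le0\}$ and $M(0+)=\int_{B_1^+}x_1x_2^+\,dx$. Suppose that $F=\partial\{u>0\}\cap B_1^+$ is traced by a continuous injective curve $\sigma=(\sigma_1,\sigma_2):I\to\mathbb R^2$ with $\sigma(0)=0$, in the sense that $F\subset\sigma(I)\subset\overline F$. Then:*

1. *$\sigma_1(t)\ne0$ for small $t\neq0$, and $\sigma_2(t)/\sigma_1(t)\to0$ as $t\to0$.*
2. *As $r\to0$,*
$$\frac{u(rx)}{\big(r^{-1}\int_{S_r}u^2\,d\mathcal H^1\big)^{1/2}}\longrightarrow\frac{P(x)}{\big(\int_{S_1}P^2\,d\mathcal H^1\big)^{1/2}}$$
*strongly in $W^{1,2}_{w,\rm loc}(B_1^+\setminus\{0\})$ and weakly in $W^{1,2}(B_1^+)$.*
3. *In $L^2_w(B_1^+)$, the family $r^{-\alpha}u(r\,\cdot)$ tends to $0$ if $\alpha<3$ and is unbounded if $\alpha>3$.*

We have corrected two slips in the statement as printed in the arXiv version. First, the limit is written there with $x_2$ in place of $x_2^+$, although $u=0$ for $x_2\le0$. Second, the threshold in part 3 is written as $2$. That is the degree of the limiting velocity potential, whereas the stream function $P$ has degree $3$. The bound (3) below shows that the family is bounded for every $\alpha\le3$, so this correction is forced.

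### Previous proofs

The proof in [VW14] develops the method of [VW11]. It classifies the blow-ups at the invariant scaling by a monotonicity formula, and then uses a nonlinear frequency formula to obtain homogeneous limits of the normalized blow-ups. Strong convergence comes from an adaptation of Delort's theorem [De], and the limit is identified through Legendre functions.

Flows with vorticity are studied in [DHP]. The recent extension to compressible flows [DY1] again treats the flat point by a frequency formula and compensated compactness. The recent refinements of the planar theory [DY2, DYZ] also use frequency formulas at flat points. I know of no earlier proof of Theorem 1 that avoids this machinery.

### What is new

We give a direct proof of a stronger statement. Fix $R>0$ and write
$$Q=B_R^+\cap\{x_2>0\},\qquad \Gamma=Q\cap\partial\{u>0\}.$$

**Theorem 2.** *Let $0\le u\in C(\overline{B_R^+})\cap W^{1,2}_w(B_R^+)$ satisfy the following.*

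- **(a)** *$u=0$ where $x_1=0$ or $x_2\le0$. In $\{u>0\}$, $u$ is $C^2$ and $Lu=0$.*
- **(b)** *$\Gamma$ is locally a $C^{2,\gamma}$ curve. From each side on which it is positive, $u$ is $C^1$ up to $\Gamma$, with $|\nabla u|=x_1\sqrt{x_2}$ on $\Gamma$.*
- **(c)** *No connected component of $\Gamma$ is compact.*
- **(d)** *$M(r)$ does not tend to $0$ as $r\to0$.*

*Then there are constants $a,K,\rho>0$ such that*
$$\Gamma\cap B_\rho\subset\{x_2\le Kx_1^2\},\qquad u_r\to aP\ \text{ strongly in }W^{1,2}_w(B_1^+)\text{ as }r\to0.$$

In [VW14] the velocity is shown to scale "almost" like $|x|$, and the surface to be tangent to the horizontal. Theorem 2 gives the exact rate, a quadratic bound on the surface, and strong convergence up to the origin. In terms of the velocity $V=x_1^{-1}(-\partial_2u,\partial_1u)$, it says that
$$r^{-1}V(rx)\to a\,(-x_1,2x_2)\,\chi_{\{x_2>0\}}$$
in $L^2$ of the three-dimensional unit ball.

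The idea is as follows. Property (a) alone forces $u\le AP$ and $u_r\to aP$ for some $a\ge0$. The bound $u\le AP$ leaves so little flux for the free boundary that it must lie in $\{x_2\le Kx_1^2\}$. The fluid then contains a ball touching the origin, and this gives $a>0$.

The ingredients are classical. The passage to five dimensions goes back to Weinstein [We] and was used for vortex rings by Ni [Ni]. Step 1 is a Phragmén–Lindelöf argument in the manner of [AH]. Comparing the mass of $Lu$ with the length of the free boundary is an idea from [AC], used qualitatively in [VW14]. The new point is to make this comparison against the bound $u\le AP$. No result of [VW14] is used, and its results on the other types of degenerate point are not discussed here.

## 2. Proof of Theorem 2

Fix $\eta\in C_c^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ on $B_1$. Constants $C$ may depend on $u$, but not on $r$ or on the point considered.

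### Step 1. The quotient $u/P$ is bounded and has a limit in measure

For $x_1,x_2>0$ let $q=u/P$, and write $q_r(\theta)=q(r\sin\theta,r\cos\theta)$. Let $d\lambda=\frac{15}2\sin^3\theta\cos^2\theta\,d\theta$, a probability measure on $(0,\pi/2)$. We claim that
$$q(x)\le\Big(1-\frac{|x|}r\Big)^{-7}\int q_r\,d\lambda\qquad\text{for }x\in Q,\ |x|<r\le R.\tag{1}$$
The integral is finite because $u$ is bounded. The proof uses only (a), so after replacing $u$ by $u_r$ we may take $r=1$.

Write $X=(y,z)\in\mathbb R^4\times\mathbb R$ and $x=(|y|,z)$. For a function $f$ of $x$,
$$L(x_1^2f)=x_1\Big(\partial_1^2f+\frac3{x_1}\partial_1f+\partial_2^2f\Big)=x_1\,\Delta_Xf.\tag{2}$$
Put $w=u/x_1^2$ and, for $\varepsilon>0$, $w_\varepsilon=(u-\varepsilon)^+/x_1^2$, regarded as functions of $X$. The function $w_\varepsilon$ vanishes near the axis $\{y=0\}$ and on $\{z=0\}$. It is continuous and nonnegative on the closed unit ball, and by (2) it is harmonic where positive. Hence it is subharmonic, and lies below its Poisson integral in the upper half-ball. Letting $\varepsilon\to0$ gives
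$$w(X)\le\frac{1-|X|^2}{\omega}\int_\Sigma\big(|X-Y|^{-5}-|X-\bar Y|^{-5}\big)\,w(Y)\,dS(Y).$$
Here $\omega$ is the area of the unit sphere in $\mathbb R^5$, $\Sigma$ is its upper half $\{Y_5>0\}$, and $\bar Y$ is the reflection of $Y$ in $\{Y_5=0\}$.

We have $|X-\bar Y|^2=|X-Y|^2+4zY_5$. By the mean value theorem for $t^{-5/2}$, the difference in the integrand is at most $10zY_5(1-|X|)^{-7}$. Since $w=zq$, we obtain
$$q(x)\le(1-|x|)^{-7}\,\frac{10}\omega\int_\Sigma q\,Y_5^2\,dS.$$
On functions of the polar angle $\theta$ we have $dS/\omega=\frac34\sin^3\theta\,d\theta$, so this is (1).

Taking $r=R$ in (1) gives a constant $A$ with
$$0\le u\le AP\quad\text{in }B^+_{R/2}.\tag{3}$$
Define
$$a=\limsup_{Q\ni x\to0}q(x)\in[0,A].$$
Letting $x\to0$ in (1) shows that $\int(q_r-a)\,d\lambda\ge0$ for every $r$. Therefore
$$\int|q_r-a|\,d\lambda\le2\int(q_r-a)^+\,d\lambda\longrightarrow0\qquad(r\to0),$$
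where the limit follows from the definition of $a$.

Since $\lambda$ has positive density, $q(r\,\cdot)\to a$ in measure on the unit quarter circle. By Fubini's theorem the same holds on the quarter disc of radius $2$. So (3) and dominated convergence give
$$u_r\to aP\ \text{ in }L^2(S_1)\text{ and in }L^2_w(B_2^+),\qquad \int_{B_2^+}u_r^2\,L\eta\,dx\to\int_{B_2^+}(aP)^2L\eta\,dx.\tag{4}$$
For the last limit, note that $|L\eta|\le Cx_1^{-2}$, so $P^2L\eta$ is bounded.

### Step 2. The gradients converge strongly

Let $v$ be either $aP$ or $u_r$ with $r\le R/4$. The function $g=((v-\varepsilon)^+)^2$ is locally $C^{1,1}$, vanishes near the axis, and satisfies $Lg=2\chi_{\{v>\varepsilon\}}|\nabla v|^2/x_1$ almost everywhere. Multiply by $\eta$, integrate by parts twice and let $\varepsilon\to0$. Since $\nabla v=0$ almost everywhere on $\{v=0\}$,
$$\int_{B_2^+}\frac{\eta\,|\nabla v|^2}{x_1}\,dx=\frac12\int_{B_2^+}v^2L\eta\,dx.$$

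By (4), the norm of $\nabla u_r$ in the Hilbert space $L^2(B_2^+;\eta\,dx/x_1)$ converges to that of $a\nabla P$. Also $\nabla u_r\to a\nabla P$ in distributions, hence weakly in this space. Weak convergence and convergence of norms imply strong convergence. Thus
$$u_r\to aP\quad\text{strongly in }W^{1,2}_w(B_1^+).\tag{5}$$

### Step 3. The free boundary lies in $\{x_2\le Kx_1^2\}$

By (a), (b) and Green's formula in $\{u>0\}$,
$$\int_\Gamma\varphi\sqrt{x_2}\,d\mathcal H^1\le\int_Qu\,L\varphi\,dx\qquad\text{for }0\le\varphi\in C_c^\infty(Q).\tag{6}$$
Equality holds when the fluid lies on only one side of $\Gamma$.

Let $p\in\Gamma$ with $|p|<R/4$, and put $s=\frac12\min(p_1,p_2)$. The closed disc $\overline{B_s(p)}$ lies in $Q\cap B_{R/2}$, and on it $\frac12p_i\le x_i\le\frac32p_i$ for $i=1,2$.

The component of $\Gamma$ through $p$ is closed in $Q$ and is not compact, so it leaves this disc. It therefore meets every circle $|x-p|=t$ with $0<t<s$, and so
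$$\mathcal H^1\big(\Gamma\cap B_{s/2}(p)\big)\ge s/2.$$

Take $\varphi(x)=\eta(2(x-p)/s)$ in (6). On $B_s(p)$ we have
$$|L\varphi|\le\frac{|\Delta\varphi|}{x_1}+\frac{|\partial_1\varphi|}{x_1^2}\le\frac C{p_1s^2},$$
and $u\le Cp_1^2p_2$ by (3). Hence $\frac s2\sqrt{p_2/2}\le Cp_1p_2$. That is, for some $C_0>0$ independent of $p$,
$$\min(p_1,p_2)\le C_0\,p_1\sqrt{p_2}.$$

Put $K=C_0^2$ and $\rho=\min(R/4,1/K)$. If $|p|<\rho$, the right side is less than $p_1$. The minimum is then $p_2$, and the inequality reads $p_2\le Kp_1^2$.

### Step 4. The constant $a$ is positive

The convex set $G=B_\rho^+\cap\{x_2>Kx_1^2\}$ does not meet $\Gamma$. So either $u\equiv0$ in $G$ or $u>0$ in $G$. By scaling,
$$M(r)=r^{-4}\int_{B_r^+}x_1x_2\chi_{\{u>0\}}\,dx+r\Big(\int_{B_1^+}\frac{|\nabla u_r|^2}{x_1}\,dx-\frac52\int_{S_1}\frac{u_r^2}{x_1}\,d\mathcal H^1\Big).$$
The second term is $O(r)$ by (3) and (5). If $u\equiv0$ in $G$, the first term is at most $r^{-4}\int_0^r\frac12K^2x_1^5\,dx_1=O(r^2)$, contrary to (d). Hence $u>0$ in $G$.

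Let $b=\rho/2$, and let $\mathbb B=\{|X|^2<\rho z\}\subset\mathbb R^5$ be the ball with centre $(0,b)$ and radius $b$. Since $\rho\le1/K$, every point of $\mathbb B$ off the axis corresponds to a point of $G$. By (2) and (3), $w$ is positive, harmonic and bounded in $\mathbb B\setminus\{y=0\}$.

A line in $\mathbb R^5$ is polar, hence removable for bounded harmonic functions [AG, §5.2]. So $w$ extends harmonically to $\mathbb B$, and the extension is positive by the minimum principle. Harnack's inequality gives, for $0<z<b$,
$$w(0,z)\ge\frac{b^3z}{(2b-z)^4}\,w(0,b)\ge\frac{w(0,b)}{16b}\,z.$$
Since $q(x_1,z)\to w(0,z)/z$ as $x_1\to0$, it follows that $a\ge w(0,b)/(16b)>0$. Together with (5) and Step 3, this proves Theorem 2. ∎

## 3. Proof of Theorem 1

Choose $R<1$ with $\overline{B_R^+}\subset\Omega$. We check the hypotheses of Theorem 2.

Conditions (a) and (b) are the Euler–Lagrange equations. In $\{u>0\}$, the integrand of the domain variation along a vector field $\phi$ equals
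$$2(\phi\cdot\nabla u)\,Lu+\operatorname{div}\Big[\Big(\frac{|\nabla u|^2}{x_1}+x_1x_2\Big)\phi-\frac2{x_1}(\phi\cdot\nabla u)\nabla u\Big].$$
Fields supported in $\{u>0\}$ give $(Lu)\nabla u=0$. If $Lu$ were nonzero at some point, $u$ would be constant near that point, which is absurd. This gives (a).

By Schauder boundary regularity, $u$ is then $C^2$ up to $\Gamma$ from the fluid side. Fields supported in $Q$ now give
$$\int_\Gamma\Big(x_1x_2-\frac{|\nabla u|^2}{x_1}\Big)\,\phi\cdot\nu\,d\mathcal H^1=0,$$
where $\nu$ is the outer normal. This gives (b).

For (c), follow $\sigma$ from a point $p\in\Gamma$ towards $\sigma(0)=0$ until it first leaves $Q$. This traces a connected subset of $\Gamma$ that contains $p$ and accumulates at $\partial Q$. So the component of $p$ is not compact. Condition (d) holds because $M(0+)=1/8$.

Theorem 2 therefore applies, and the three conclusions follow.

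1. For small $t$ we have $0\le\sigma_2(t)\le K\sigma_1(t)^2$. For $t\ne0$, injectivity gives $\sigma(t)\ne0$. Hence $\sigma_1(t)\ne0$ and $0\le\sigma_2(t)/\sigma_1(t)\le K\sigma_1(t)\to0$.

2. The normalized function equals $u_r/\|u_r\|_{L^2(S_1)}$. By (4), (5) and $a>0$, it converges to $P/\|P\|_{L^2(S_1)}$ strongly in $W^{1,2}_w(B_1^+)$. Since $1/x_1\ge1$ on $B_1^+$, it also converges strongly in $W^{1,2}(B_1^+)$.

3. We have $r^{-\alpha}u(r\,\cdot)=r^{3-\alpha}u_r$, and $\|u_r\|_{L^2_w(B_1^+)}$ has a finite positive limit. ∎

## 4. A remark on the definition of weak solution

The wording of [VW14, Definition 3.6] does not explicitly exclude smooth arcs with fluid on both sides, although that paper uses Bernoulli's condition on every smooth arc. For a curve issuing from the origin, as in [VW14, Theorem 7.1], such arcs cannot occur.

**Lemma 3.** *Assume the hypotheses of Theorem 1, except that smooth arcs may have fluid on both sides. Suppose that $0$ is the left endpoint of $I$ and $F=\sigma(I\setminus\{0\})$. Then every point of $F$ is on the boundary of an open set where $u\equiv0$. In particular, no arc has fluid on both sides.*

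*Proof.* Fix $t\in I$ with $t>0$. The arc $\sigma([0,t])$ meets the boundary of the half-disc only at $0$, so $U=B_1^+\setminus\sigma([0,t])$ is connected. This follows from Janiszewski's theorem [Po, §1.1]: if two compact plane sets have connected intersection and neither separates two given points, then their union does not separate them.

The set $U$ contains the open lower quarter disc and the nonempty set $B_1^+\cap\{u>0\}$. Choose a simple polygonal path that starts at $0$ into the lower quarter disc, stays in $U$ afterwards, and ends in $\{u>0\}$. Stop it at its first point in $F$. This point is $\sigma(t')$ for some $t'>t$.

The stopped path and $\sigma([0,t'])$ form a Jordan curve in $B_1^+\cup\{0\}$ on which $u=0$. The derivation of $Lu=0$ in $\{u>0\}$ did not involve the free boundary. So the maximum principle gives $u\equiv0$ in the enclosed domain, whose boundary contains $\sigma(t)$. ∎
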